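\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\widehat\tau}
\newcommand{\mean}{\mathbf m}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
\LARGE\bf Locally-Scalar Projections\\
and Relative Dimensions\\
for Non-Extremal Subfactors
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Preface}

Popa's article \cite{Po} begins with the words: ``In a type II$_1$ factor a projection may have any dimension between $0$ and $1$.'' Dimension relative to a subfactor is more rigid. Let $N\subset M$ be II$_1$ factors and let $E:M\to N$ be the trace-preserving expectation. The problem raised in \cite{Po} is to compute the set
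\[
\Lambda(M,N)=\{\alpha\in[0,1]\mid E(p)=\alpha1\text{ for some projection }p\in M\}.
\]

Let $\lambda$ be the inverse of the Jones index $[M:N]$ \cite{J}. Popa solved the problem for $\lambda>1/4$. For $\lambda<1/4$, let $t<1/2$ be the root of $t(1-t)=\lambda$. He proved that, for finite index, the points of $\Lambda(M,N)$ outside $[t,1-t]$ are exactly the numbers $\alpha_n$ and $1-\alpha_n$, where $\alpha_0=0$ and $\alpha_{n+1}=\lambda/(1-\alpha_n)$. The points $t$ and $1-t$ also belong to $\Lambda(M,N)$, because the subfactor generated by the Jones projections is locally trivial \cite{PP}. So the problem concerns the middle interval $(t,1-t)$.

For locally trivial subfactors this interval contains no point of $\Lambda(M,N)$ \cite{Po}. Rational points in it were found for several families of subfactors in \cite{BG}. Recently C\'aceres \cite{C} computed $\Lambda(M,N)$ for extremal subfactors of finite index, and Bisch and C\'aceres \cite{BC} treated subfactors with no corner of finite index. In both cases the whole middle interval occurs. The subject of this paper is the remaining, non-extremal, inclusions.

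Our approach comes from the work of Kruglyak and Roiter \cite{KR} on representations of graphs in Hilbert spaces. They require a certain sum of squares to be scalar at every vertex. This condition of local scalarity makes it possible to define Coxeter reflection functors, and the resulting theory is governed by the Tits form of the graph. The equation $E(p)=\alpha1$ is a condition of the same kind. In the case of sums of projections, the functors were used in \cite{KRS} to spread a segment of admissible values over a whole interval.

We prove that, for any index greater than $4$, finite or infinite, $\Lambda(M,N)$ contains the whole middle interval if and only if
\[
\tau(1-z)\,[zMz:Nz]\ \ge\ \tau(z)
\quad\text{for all projections }z\in N'\cap M,\ z\ne0,1,
\]
where $\tau$ is the trace. This computes $\Lambda(M,N)$ for all such inclusions. We also prove that $\Lambda(M,N)$ contains some interval unless $N$ is locally trivial. For a family of inclusions violating the inequality we compute the set as well: its middle part consists of infinitely many disjoint segments. We do not compute it for every inclusion violating the inequality.

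In \S~1 we find the obstruction, and in \S~2 we describe the reflections. In \S~3 a substitute for the Tits form is constructed. This is the main new step: the trace that serves in the extremal case no longer exists, and modular theory takes its place. In \S~4 locally-scalar projections are obtained from a minimum problem, and in \S~5 the theorems are proved.

\section{Basic definitions}

We regard $M$ as a dense subspace of $L^2(M)$, with $\ip xy=\tau(y^*x)$. The operators of left and right multiplication are $L_x$ and $R_x$, and $e_N$ is the projection onto $L^2(N)$. The basic construction $M_1=R(N)'$ has a trace $\Tr$ with $\Tr(L_xe_NL_y)=\tau(xy)$. For infinite index we put $\lambda=t=0$. Everywhere below $\lambda<1/4$.

We shall use the following theorem of Jones \cite{J}. If $\lambda>0$, then $M$ is the basic construction of some inclusion $Q\subset N$; in particular $\lambda\in\Lambda(M,N)$. This holds for every finite index.

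A projection $p\in M$ will be called {\it locally-scalar} with {\it character} $\alpha$ if $E(p)=\alpha1$. Then $\tau(p)=\alpha$.

\smallskip
{\bf Example 1.} Let $M=N\otimes M_n(\mathbb C)$. A projection in $M$ is the range of an isometric column $(\Gamma_1,\dots,\Gamma_n)$ of maps of $N$-modules. Here $\sum\Gamma_i^*\Gamma_i=1$ and $E(p)=\frac1n\sum\Gamma_i\Gamma_i^*$. So $p$ is locally-scalar exactly when the $\Gamma_i$ form a locally-scalar representation, in the sense of \cite{KR}, of the graph with two vertices and $n$ edges.
\smallskip

The map $y\mapsto R_y$ is an anti-isomorphism of $N'\cap M$ onto $M'\cap M_1$. Hence $\wt(y)=\Tr(R_y)$ is a second trace on $N'\cap M$, possibly infinite, with $\wt(1)=1/\lambda$. For a nonzero projection $z\in N'\cap M$ the local index formula \cite{J} gives
\[
\wt(z)=\frac{[zMz:Nz]}{\tau(z)}\ \ge\ \frac1{\tau(z)} .
\]
The expectation of $zMz$ onto $Nz$ is $x\mapsto\tau(z)^{-1}E(x)z$. Therefore
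\begin{equation}\label{corner}
\tau(z)\,\Lambda(zMz,Nz)\subset\Lambda(M,N).
\end{equation}
Also $E(z)=\tau(z)1$, so $\tau(z)\in\Lambda(M,N)$.

A projection with $\wt(z)<\infty$ is a finite sum of minimal projections of $N'\cap M$. For a minimal one consider the ratio $\wt(z)/\tau(z)$, which is at least $\tau(z)^{-2}$. Only finitely many orthogonal minimal projections have ratio below a given bound. So the finite values of the ratio form a list $\kappa_1<\kappa_2<\cdots$, which may be empty, finite or infinite.

Let $z_i$ be the join of the minimal projections with ratio $\kappa_i$. It is central in $N'\cap M$, and $\wt=\kappa_i\tau$ on $z_i(N'\cap M)$. Put
\[
t_i=\tau(z_i),\quad d_i=t_i\sqrt{\kappa_i},\quad y_j=\sum_{i\le j}z_i,\quad
z_\infty=1-\sum_iz_i,\quad b=\sum_i\kappa_i^{-1}z_i .
\]
If $z_i$ is written as a sum of minimal projections, then $d_i$ is the sum of the square roots of their local indices. Thus $d_i\ge1$, with equality only if $z_iMz_i=Nz_i$. For finite index the list has a finite length $m$, and $z_\infty=0$.

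The inclusion is {\it extremal} if its index is finite and $m=1$. It is {\it locally trivial} if $zMz=Nz$ and $(1-z)M(1-z)=N(1-z)$ for some projection $z\in N'\cap M$. We call it {\it balanced} if
\[
\tau(1-z)\,\wt(z)\ge1\quad\text{for all projections }z\in N'\cap M,\ z\ne0,1.
\]
This is the inequality of the Preface.

\smallskip
{\bf Example 2.} For every $z\ne0,1$ we have
\begin{equation}\label{range}
\frac1\lambda=\wt(z)+\wt(1-z)\ge\frac1{\tau(z)\tau(1-z)} .
\end{equation}
In an extremal inclusion $\wt=\tau/\lambda$, so it is balanced. An inclusion with $z_\infty=1$ is balanced too.

\smallskip
{\bf Example 3.} Let $M$ be hyperfinite, and let $1=z_1+z_2+z_3$, where the projections have traces $t_1>t_2>t_3$. Choose isomorphisms $\iota_i:M\to z_iMz_i$ and put $N=\{\sum\iota_i(x)\mid x\in M\}$. Then $N'\cap M$ is spanned by the $z_i$, and $\wt(z_i)=1/t_i$. This inclusion is not extremal. It is balanced if and only if $t_1\le1/2$ and $1/t_3\le1/t_1+1/t_2$.

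\begin{lemma}\label{support}
Let $z\in N'\cap M$ be a projection with $\wt(z)<\infty$. Let $r\le z$ be a projection of $M$, and let $g\in N$ be the support of $E(r)$. Then $r\le g$ and $\tau(g)\le\wt(z)\tau(r)$.
\end{lemma}

{\bf Proof.} The first assertion follows from $E((1-g)r(1-g))=0$. The operator $X=R_zL_re_N$ lies in $M_1$, and $X^*X=L_{E(r)}e_N$. So its right support has trace $\tau(g)$. Its left support lies under $R_zL_r$, which has trace $\wt(z)\tau(r)$. \qed

\begin{proposition}\label{gap}
Let $z\in N'\cap M$ be a projection, $z\ne0,1$, with $\tau(1-z)\wt(z)<1$. Then the interval $\bigl(\tau(1-z),\,1/\wt(z)\bigr)$ lies in $(t,1-t)$ and does not meet $\Lambda(M,N)$. Both its ends belong to $\Lambda(M,N)$.
\end{proposition}

{\bf Proof.} By (\ref{range}), $t\le\tau(1-z)$ and $1/\wt(z)\le\tau(z)\le1-t$. The left end belongs to $\Lambda(M,N)$, as noted above. So does the right end, by (\ref{corner}) and the theorem of Jones.

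Let $E(p)=\alpha1$ with $\alpha>\tau(1-z)$. Then $r=p\wedge z\ne0$ and $E(r)\le\alpha g$, where $g$ is the support of $E(r)$. Lemma~\ref{support} gives $\tau(r)\le\alpha\,\wt(z)\tau(r)$. Hence $\alpha\ge1/\wt(z)$. \qed

\section{Functors of reflections}

In this section the index is finite. The functors of \cite{KR} replace a subspace by its orthogonal complement. For subfactors they take the following form, which is already present in \cite{Po}.

\begin{proposition}\label{refl}
Let $p\in M$ be locally-scalar with character $\alpha>0$. Then $1-p$ is locally-scalar with character $1-\alpha$. The operator $\alpha^{-1}pe_Np$ is a locally-scalar projection for the inclusion $pMp\subset pM_1p$, with character $\lambda/\alpha$.
\end{proposition}

{\bf Proof.} We have $e_Npe_N=\alpha e_N$, and the expectation of $e_N$ onto $M$ is $\lambda1$. \qed

\medskip
Two inclusions have the same {\it type} if some isomorphism or anti-isomorphism of their relative commutants preserves $\tau$ and $\wt$. Amplification does not change the type. The type {\it dual} to $\mathfrak t$ is obtained by replacing $(\tau,\wt)$ with $(\lambda\wt,\tau/\lambda)$; we denote it by $\mathfrak t^*$. It has the same index, and $\mathfrak t^{**}=\mathfrak t$. Exchanging $z$ and $1-z$ shows that the dual of a balanced type is balanced.

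The inclusion $M\subset M_1$ has the type dual to that of $N\subset M$. Indeed, the normalized trace of $R_z$ is $\lambda\wt(z)$. Its local index equals that of $z$, because $R_zM_1R_z$ and $MR_z$ are the commutants of the right actions of $Nz$ and $zMz$ on $L^2(M)z$.

Let $\Lambda_\cap(\mathfrak t)$ and $\Lambda_\cup(\mathfrak t)$ be the intersection and the union of the sets $\Lambda(M,N)\cap(t,1-t)$ over all inclusions of type $\mathfrak t$. Let $W$ be the group of transformations of $(t,1-t)$ generated by
\[
\alpha\mapsto1-\alpha,\qquad \alpha\mapsto\frac{\lambda}{1-\lambda/\alpha}.
\]

\begin{proposition}\label{cox}\mbox{}

1. The map $\alpha\mapsto\lambda/\alpha$ takes $\Lambda_\cap(\mathfrak t)$ into $\Lambda_\cap(\mathfrak t^*)$ and $\Lambda_\cup(\mathfrak t)$ into $\Lambda_\cup(\mathfrak t^*)$.

2. The sets $\Lambda_\cap(\mathfrak t)$ and $\Lambda_\cup(\mathfrak t)$ are $W$-invariant.

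3. The group $W$ is infinite dihedral, with fundamental domain $[2\lambda,1/2]$.
\end{proposition}

{\bf Proof.} 1. For $\Lambda_\cup$ this follows from Proposition~\ref{refl}. Let $\alpha\in\Lambda_\cap(\mathfrak t)$, and let $N\subset M$ have type $\mathfrak t^*$. Amplify it by $1/\alpha$ to $\widetilde N\subset\widetilde M$, and write $\widetilde M$ as the basic construction of some $Q\subset\widetilde N$. The last inclusion has type $\mathfrak t$, so it has a locally-scalar projection $p\in\widetilde N$ with character $\alpha$. Then $\lambda/\alpha\in\Lambda(p\widetilde Mp,p\widetilde Np)$. Since $\tau(p)=\alpha$, this inclusion is isomorphic to $N\subset M$.

2. This follows from item 1 and the symmetry $\alpha\mapsto1-\alpha$.

3. Use the coordinate $\xi=\log\frac{\alpha-t}{1-t-\alpha}$, and put $\ell=\log\frac t{1-t}\ne0$. The maps $1-\alpha$ and $\lambda/\alpha$ become $-\xi$ and $\ell-\xi$. So the generators of $W$ are the reflections of the real line in the points $0$ and $\ell$. These points correspond to $\alpha=1/2$ and $\alpha=2\lambda$. \qed

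\section{A substitute for the Tits form}

From now on the index is arbitrary. Given projections $q,r\in M$ and $e,f\in N$, we need to know when the map $x\mapsto eE(x)f$ almost annihilates some element of $qMr$. For extremal inclusions one can compare the dimensions $\tau(q)\tau(r)$ and $\lambda\tau(e)\tau(f)$ of the source and the target, using the trace of Popa's symmetric enveloping algebra \cite{Po2}. Their difference is a bilinear Tits form. In general the parts $x\mapsto E(z_ix)$ of $E$ rescale dimensions by different factors $\kappa_i$. We compensate for this by putting different pieces of $r$ and $f$ on different levels.

Let $f\in N$ and $r\in M$ be projections, $f\ne0$. A {\it filtration} of $(f,r)$ consists of finitely many orthogonal projections $f_k\in N$ with sum $f$, finitely many orthogonal subprojections $r_j$ of $r$, and positive numbers $u_k$, $s_j$ (the {\it levels}), such that
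\begin{equation}\label{filt}
f_kz_ir_j=0\quad\text{whenever }\kappa_iu_k<s_j .
\end{equation}
No condition involves $z_\infty$. The {\it gain} of the filtration is
\[
\sum_js_j\tau(r_j)\Big/\sum_ku_k\tau(f_k).
\]
For $0<\beta<1$, let $\Psi(\beta)\in[0,\infty]$ be the infimum, over all pairs $(f,r)$ with $\tau(r)\ge\beta\tau(f)$, of the supremum of the gains of their filtrations.

We shall use Godement's mean \cite{G}. If $F(g)=\ip{\pi(g)\xi}\eta$ is a coefficient of a unitary representation of a discrete group, put $\mean(F)=\ip{P\xi}\eta$, where $P$ projects onto the invariant vectors. Since $P\xi$ lies in the closed convex hull of the orbit of $\xi$, the number $\mean(F)$ lies in the closed convex hull of the values of $F$. It follows that $\mean$ is well defined, linear and positive. It is invariant under left and right translations.

Let $\mathcal B$ be the $*$-algebra on $L^2(M)$ generated by $e_N$ and all $L_x$, $R_x$, $x\in M$.

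\begin{lemma}\label{states}
The formulas
\[
\psi(T)=\mean_{u\in U(M)}\ip{Tu}u,\qquad\psi_N(T)=\mean_{v\in U(N)}\ip{Tv}v
\]
define states of norm one on $\mathcal B$, with the following properties.

1. For $x,y\in M$ the operators $L_x$, $R_y$ lie in the centralizer of $\psi$, and $\psi(L_xR_y)=\tau(x)\tau(y)$. The same holds for $\psi_N$ when $x,y\in N$.

2. $\psi(e_NT)=\psi_N(TL_b)$ for all $T\in\mathcal B$.
\end{lemma}

{\bf Proof.} For each $T\in\mathcal B$ there are a normal Hilbert $M$-bimodule $K$ and vectors $\xi,\eta\in K$ such that
\begin{equation}\label{kernel}
\ip{Tx}y=\ip{x\xi}{\eta y},\qquad x,y\in M.
\end{equation}
For $T=1$ take $(L^2(M),1,1)$. If $(K,\xi,\eta)$ serves for $T$, then the triples
\[
(K,\xi,\eta a^*),\qquad(K,\xi a,\eta),\qquad(K\otimes_NL^2(M),\xi\otimes1,\eta\otimes1)
\]
serve for $L_aT$, $R_aT$ and $e_NT$. For sums take direct sums.

So $\ip{Tu}u=\ip{u\xi u^*}\eta$ is a coefficient, and both states are defined. Invariance of the mean gives the statement about centralizers. Then $\psi(L_xR_y)$ is a bounded trace in each variable, and likewise for $\psi_N$. This proves item~1.

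For item 2 we first show that
\begin{equation}\label{meanb}
\mean_{u\in U(M)}\,\tau\bigl(y^*uE(u^*)\bigr)=\tau(y^*b),\qquad y\in M.
\end{equation}
For $S\in M_1$ we have $\ip{S1}y=\Tr(Se_NL_{y^*})$. So the left side of (\ref{meanb}) equals $\Tr(ae_NL_{y^*})$, where $a$ is the projection of $e_N\in L^2(M_1,\Tr)$ onto the $M$-central vectors. By the spectral theorem, these vectors form the closed span of the projections $R_z$ with $\wt(z)<\infty$. The operator $R_b$ lies in this span, and $\Tr(R_bR_z)=\tau(z)=\Tr(e_NR_z)$ for every such $z$. Hence $a=R_b$, and (\ref{meanb}) follows.

Now take $(K,\xi,\eta)$ as in (\ref{kernel}). Define a contraction $\Phi$ of $K$ by
\[
\ip{\Phi\zeta}{\zeta'}=\mean_{u\in U(M)}\ip{u\zeta}{\zeta'E(u)} ;
\]
the function under the mean is a coefficient of $K\otimes_NL^2(M)$. Then $\psi(e_NT)=\ip{\Phi\xi}\eta$. Replacing $u$ by $uv$ with $v\in U(N)$ gives $\Phi(v\zeta v^*)=\Phi\zeta$. So $\Phi=\Phi P_N$, where $P_N$ projects onto the $N$-central vectors.

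If $\zeta$ is $N$-central, then $\ip{u\zeta}{\zeta'E(u)}=\ip{uE(u^*)\zeta}{\zeta'}$. The functionals $\tau(y^*\,\cdot)$ are norm dense in $M_*$, so (\ref{meanb}) gives $\Phi\zeta=b\zeta$. Finally,
\[
\psi(e_NT)=\ip{bP_N\xi}\eta=\mean_{v\in U(N)}\ip{bv\xi}{\eta v}=\psi_N(TL_b).\eqno\square
\]

\begin{proposition}\label{count}
Let $q,r\in M$ and $e,f\in N$ be projections. Suppose that $(f,r)$ has a filtration whose gain $\Gamma$ satisfies $\Gamma\tau(q)>\tau(e)$. Then for every $\delta>0$ there is $x\in qMr$ with $\|x\|_2=1$ and $\|eE(x)f\|_2<\delta$.
\end{proposition}

{\bf Proof.} 1) Let $\mathcal C$ be the $*$-algebra of operators on $L^2(M)\oplus L^2(N)$ whose four matrix entries are compressions of elements of $\mathcal B$. Put
\[
\varphi(T)=\psi(T_{11})+\psi_N(T_{22}).
\]
This is a bounded positive functional. We say that $a\in\mathcal C$ is {\it homogeneous of degree} $\kappa>0$ if $\varphi(aT)=\kappa\varphi(Ta)$ for all $T\in\mathcal C$. Degrees multiply under products and are inverted by taking adjoints. So the homogeneous elements span a $*$-subalgebra $\mathcal C_0$. The multiplications by $M$ on the first summand, and by $N$ on the second, have degree $1$.

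For $y\in N'\cap M$ let $D_y\in\mathcal C$ be the map $x\mapsto E(yx)=E(xy)$ from the first summand to the second. Let $T\in\mathcal C$ have the entry $T_{12}=Se_N$, where $S\in\mathcal B$. By Lemma~\ref{states},
\[
\varphi(TD_y)=\psi(L_ySe_N)=\overline{\psi(e_NS^*L_{y^*})}=\psi_N(L_{by}S)=\varphi(D_{by}T).
\]
Hence $D_{z_i}$ is homogeneous of degree $\kappa_i$, and $\varphi(D_y^*D_y)=\tau(byy^*)$.

\smallskip
2) Let $(\pi,\Omega)$ be the GNS representation for $\varphi$ of the norm closure of $\mathcal C$. Let $\mathcal H_0$ be the closure of $\pi(\mathcal C_0)\Omega$, and let $\mathcal M$ be the von Neumann algebra generated by $\pi(\mathcal C_0)$ on $\mathcal H_0$.

The functional $\varphi$ vanishes on homogeneous elements of degree different from $1$. So elements of different degrees give orthogonal vectors, and $\pi(a)\Omega\mapsto\kappa^{is}\pi(a)\Omega$ defines a unitary group on $\mathcal H_0$. It implements automorphisms $\sigma_s(\pi(a))=\kappa^{is}\pi(a)$. The definition of the degree is the KMS condition for this group. Therefore $\Omega$ is separating for $\mathcal M$, and $\sigma$ is the modular group of $\varphi$ \cite[\S~5.3.1]{BR}.

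We use the following properties of the crossed product $\mathcal M\rtimes_\sigma\mathbb R$ (see \cite{H}). It has a faithful normal semifinite trace $\tr$. There is a nonsingular positive operator $H$ affiliated with it such that $H^{is}$ implements $\sigma_s$ and the projections $H_s=\chi_{(s,\infty)}(H)$ satisfy
\begin{equation}\label{haag}
\tr(PH_s)=\varphi(P)/s
\end{equation}
for every $\sigma$-invariant projection $P\in\mathcal M$. We now omit $\pi$ from the notation. For $a$ of degree $\kappa$ we have $H^{is}a=a(\kappa H)^{is}$, and therefore
\begin{equation}\label{shift}
aH_s=H_{\kappa s}\,a .
\end{equation}

3) Put $D=D_1$. For finite index, $D=\sum_iD_{z_i}$. In general the same equality holds on $\mathcal H_0$, in the strong topology. Indeed, let $y=1-y_j$, and let $a$ have degree $\kappa$. By the Cauchy--Schwarz inequality,
\[
\|D_ya\Omega\|^2=\kappa^{-1}\varphi(D_y^*D_yaa^*)\le\kappa^{-1}\sqrt2\,\|a\|^2\,\tau(by)^{1/2}.
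\]
The right side tends to $0$ as $j$ runs through the list (it equals $0$ for $y=z_\infty$), and $\|D_y\|\le1$. So $D$ leaves $\mathcal H_0$ invariant and defines an element of $\mathcal M$.

\smallskip
4) Suppose that the conclusion fails for some $\delta$. Let $P_j=L_qR_{r_j}$ act on the first summand and $Q_k=L_eR_{f_k}$ on the second. Put $P=\sum P_j$, $Q=\sum Q_k$ and $X=QDP$. Then $\|X\zeta\|\ge\delta\|P\zeta\|$ for all vectors $\zeta$. This is the operator inequality $X^*X\ge\delta^2P$, so it holds in the representation $\pi$. Restricting to $\mathcal H_0$, we obtain it in $\mathcal M$. Consider the projections
\[
\widetilde P=\sum_jP_jH_{1/s_j},\qquad\widetilde Q=\sum_kQ_kH_{1/u_k}.
\]
By (\ref{filt}), $Q_kD_{z_i}P_j=0$ unless $\kappa_i/s_j\ge1/u_k$. Together with (\ref{shift}) this gives $X\widetilde P=\widetilde QX\widetilde P$. So $X\widetilde P$ has right support $\widetilde P$ and left support under $\widetilde Q$. Hence $\tr\widetilde P\le\tr\widetilde Q$. By (\ref{haag}) this means
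\[
\tau(q)\sum_js_j\tau(r_j)\le\tau(e)\sum_ku_k\tau(f_k),
\]
contrary to the hypothesis. \qed

\medskip
We now give two lower bounds for $\Psi$. Put $y_0=0$. Let $U$ be the continuous function with $U(0)=0$ and slope $\kappa_j$ on the segment $[\tau(y_{j-1}),\tau(y_j)]$. Thus $U(\tau(y_j))=\wt(y_j)$.

\begin{lemma}\label{one}
If $\beta\le\tau(y_j)$ for some $j$, then $\Psi(\beta)\ge U(\beta)$. If $\beta>1-\tau(z_\infty)$, then $\Psi(\beta)=\infty$.
\end{lemma}

{\bf Proof.} Let $\tau(r)\ge\beta\tau(f)$, and put all of $f$ on the level $1$. Suppose that $\tau(y_{n-1})<\beta\le\tau(y_n)$. The projections $r'_j=r\wedge(1-fy_j)$ decrease, and $\tau(r'_j)\ge(\beta-\tau(y_j))\tau(f)$. Put $r'_{j-1}-r'_j$ on the level $\kappa_j$ for $1\le j<n$, and put $r'_{n-1}$ on the level $\kappa_n$. Then (\ref{filt}) holds. With $\kappa_0=0$, the gain is
\[
\sum_{j=1}^n(\kappa_j-\kappa_{j-1})\frac{\tau(r'_{j-1})}{\tau(f)}
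\ge\sum_{j=1}^n(\kappa_j-\kappa_{j-1})\bigl(\beta-\tau(y_{j-1})\bigr)=U(\beta).
\]
In the second case $r\wedge(1-f(1-z_\infty))$ is nonzero and can be put on any level. \qed

\medskip
The second bound uses many levels. Let the index be finite and $m\ge2$. For $i=2,\dots,m$ put $\rho_i=\kappa_1/\kappa_i<1$ and $\theta_i=t_1\wt(z_i)$. Put also $T=1-t_1$ and $\vartheta=T\,\wt(z_1)$. Then
\[
\theta_i\sqrt{\rho_i}=d_1d_i,\qquad\sum_i\theta_i\rho_i=\vartheta .
\]
Extend $\rho$ and $\theta$ multiplicatively to words $w$ in the letters $2,\dots,m$, with value $1$ on the empty word.

For $0<\eta\le\rho_2$ let $\mathcal T$ be the finite tree of words with $\rho_w\ge\eta$. Let $\mathcal T'$ be the set of its nonempty words. Let $\partial\mathcal T$ be the set of words $wi\notin\mathcal T$ with $w\in\mathcal T$. Put
\[
A=\sum_{w\in\mathcal T'}\theta_w,\qquad B=\sum_{w\in\mathcal T'}\theta_w\rho_w,\qquad C=\sum_{w\in\partial\mathcal T}\theta_w\rho_w .
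\]
Appending one letter to each word of $\mathcal T$ gives
\begin{equation}\label{BC}
\vartheta(1+B)=B+C .
\end{equation}

\begin{lemma}\label{tree}\mbox{}

1. If $\beta=t_1+t_1/A<1$, then $\Psi(\beta)\ge(B+C)/(TB)$.

2. If $\sum_{i\ge2}d_1d_i>1$, then $TB/(B+C)<T-t_1/A$ for all small $\eta$.
\end{lemma}

{\bf Proof.} 1. Let $\tau(r)\ge\beta\tau(f)$. List $\mathcal T$ as $w_0=\emptyset,w_1,\dots,w_n$, in nonincreasing order of $\rho_w$. We construct orthogonal projections $f_w\le f$ in $N$ ($w\in\mathcal T'$) and orthogonal projections $r_w\le r$ ($w\in\mathcal T$) with
\[
\tau(f_w)=\frac{\theta_w}A\,\tau(f),\qquad\tau(r_w)=\frac{t_1\theta_w}A\,\tau(f).
\]
Write $g_l=f_{w_1}+\dots+f_{w_l}$ and $g_0=0$. At step $l$ we choose $f_{w_l}$ (if $l\ge1$) and then $r_{w_l}$.

Let $w_l=wi$. The word $w$ occurs earlier, so $r_w$ is already chosen. Apply Lemma~\ref{support} to the left support of $fz_ir_w$. This support lies under a projection $g\le f$ of $N$ with
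\[
\tau(g)\le\wt(z_i)\tau(r_w)=\theta_{wi}\tau(f)/A .
\]
Choose $f_{w_l}\le f-g_{l-1}$ of the prescribed trace so that $g_l\ge g$. This is possible because the prescribed traces add up to $\tau(f)$. Then
\begin{equation}\label{t1}
(f-g_l)z_ir_w=0\qquad(w_l=wi).
\end{equation}

The projections $r\wedge(1-(f-g_l)z_1)$ increase with $l$. The $l$-th of them has trace at least $t_1\tau(f)/A+t_1\tau(g_l)$, which is the sum of the prescribed traces of $r_{w_0},\dots,r_{w_l}$. So we can choose $r_{w_l}$ under it, orthogonal to the earlier ones. Then
\begin{equation}\label{t2}
(f-g_l)z_1r_{w_l}=0 .
\end{equation}

Put $f_w$ on the level $\rho_w/\kappa_1$ and $r_w$ on the level $\rho_w$. For $i=1$, condition (\ref{filt}) asks that $f_{w'}z_1r_w=0$ when $\rho_{w'}<\rho_w$. This follows from (\ref{t2}). For $i\ge2$ it asks that $f_{w'}z_ir_w=0$ when $\rho_{w'}<\rho_{wi}$. This follows from (\ref{t1}) if $wi\in\mathcal T$, and it is void otherwise. The gain is $t_1\kappa_1(1+B)/B$, which equals $(B+C)/(TB)$ by (\ref{BC}).

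\smallskip
2. By (\ref{BC}), the required inequality is equivalent to $AC>d_1^2(1+B)$. We show that $AC/(1+B)\to\infty$ as $\eta\to0$. Since $\theta_w\ge1$, we have $A\to\infty$. For each $\varepsilon>0$ only finitely many words have $\rho_w>\varepsilon$, so $(1+B)/A\to0$. If $\vartheta\ge1$, then $C\ge1$ by (\ref{BC}), and we are done.

Let $\vartheta<1$. Then $1+B\le1/(1-\vartheta)$, and it suffices to show that $AC\to\infty$. Put $c_w=\theta_w\sqrt{\rho_w}\ge1$ and $c=\sum_{i\ge2}d_1d_i>1$. Every $w\in\partial\mathcal T$ has $\rho_w\ge\eta\rho_m$, so
\[
C\ge\sqrt{\eta\rho_m}\sum_{w\in\partial\mathcal T}c_w .
\]
If $wi\in\partial\mathcal T$, then $\rho_w<\eta/\rho_m$, and $w$ is nonempty for small $\eta$. Hence $A\ge\theta_w\ge\sqrt{\rho_m/\eta}$. Thus $AC\ge\rho_m\sum_{\partial\mathcal T}c_w$.

Every infinite word has exactly one prefix in $\partial\mathcal T$, so $\sum_{\partial\mathcal T}c_wc^{-|w|}=1$. The least length $|w|$ in $\partial\mathcal T$ tends to infinity. Therefore $\sum_{\partial\mathcal T}c_w\to\infty$. \qed

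\section{Existence of locally-scalar projections}

The trace computation in \cite[Proposition~4.2]{KR} shows that an off-diagonal block in a triangular representation transfers trace between the diagonal blocks. We use such a transfer to decrease $\|E(p)-\alpha\|_2$. In finite dimensions this is the familiar study of the norm of a moment map \cite{Kir,King}. Here there is no compactness, and we replace it by the variational principle of Borwein and Preiss \cite{BP}, whose short proof is included.

\begin{lemma}\label{var}
Let $\alpha\in(0,1)\setminus\Lambda(M,N)$ and $\varepsilon>0$. There are a projection $p\in M$ of trace $\alpha$ and a selfadjoint $k\in M$ commuting with $p$ with the following property. If $h=E(p)-\alpha$ and $\nu=\|h\|_2>0$, then $\|k-h\|\le\varepsilon\nu^{7/4}$ and
\begin{equation}\label{hess}
\tau\bigl(k(xx^*-x^*x)\bigr)\le2\|E(x)\|_2^2\quad\text{for all }x\in pM(1-p).
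\end{equation}
\end{lemma}

{\bf Proof.} The set $\mathcal P$ of projections of trace $\alpha$ is complete for $\|\cdot\|_2$. Put $F(p)=\|E(p)-\alpha\|_2^2$, $G_1=F^{1/8}$ and $c=\varepsilon/8$. Choose successively $p_n\in\mathcal P$ with $G_n(p_n)\le\inf G_n+c8^{-n}$ and, for $n\ge2$, $G_n(p_n)\le G_n(p_{n-1})$. Put $G_{n+1}=G_n+c2^{-n}\|\cdot-p_n\|_2^2$. Then
\[
c2^{-n}\|p_{n+1}-p_n\|_2^2=G_{n+1}(p_{n+1})-G_n(p_{n+1})\le G_n(p_n)-\inf G_n\le c8^{-n}.
\]
So the $p_n$ converge to some $p\in\mathcal P$. The continuous functions $G_n$ converge uniformly, and $p$ minimizes their limit. On $\mathcal P$ we have $\|p'-p_n\|_2^2=2\alpha-2\tau(p'p_n)$. Hence $p$ minimizes $F(p')^{1/8}-\tau(p'v)$, where $v=2c\sum2^{-n}p_n$ and $\|v\|\le2c$.

Since $\alpha\notin\Lambda(M,N)$, we have $F(p)=\nu^2>0$. By concavity of $s^{1/8}$,
\[
F(p')-F(p)\ge8\nu^{7/4}\tau\bigl((p'-p)v\bigr),\qquad p'\in\mathcal P .
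\]
Put $k=h-4\nu^{7/4}v$. Then $\|k-h\|\le\varepsilon\nu^{7/4}$, and the last inequality becomes
\[
2\tau\bigl(k(p'-p)\bigr)+\|E(p'-p)\|_2^2\ge0 .
\]
For $x\in pM(1-p)$ and real $s$, take
\[
p'=e^{s(x^*-x)}pe^{-s(x^*-x)}=p+s(x+x^*)+s^2(x^*x-xx^*)+O(s^3).
\]
The terms of first order give $\tau(k(x+x^*))=0$ for all such $x$, so $k$ commutes with $p$. The terms of second order give (\ref{hess}). \qed

\begin{theorem}\label{exist}
If $0<\beta<1$ and $1/\Psi(\beta)<\alpha<1-\beta$, then $\alpha\in\Lambda(M,N)$.
\end{theorem}

{\bf Proof.} Suppose that $\alpha\notin\Lambda(M,N)$. Choose $0<\gamma<\alpha$ so small that
\begin{equation}\label{gamma}
\frac{\alpha-\gamma}{1+\gamma}\,\Psi(\beta)>1,\qquad\frac{1-\alpha-\gamma}{1+\gamma}\ge\beta .
\end{equation}
For $0<\nu\le1$ let $n(\nu)$ be the least integer with $(1+\gamma)^{n(\nu)}\ge5/\nu^2$. The function $n(\nu)^2\nu^{1/2}$ is bounded. So we can choose $\varepsilon>0$ such that
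\[
\bigl(32\,\varepsilon\,n(\nu)\,\nu^{3/4}\bigr)^2\le\gamma\nu/100\quad\text{for all }\nu\in(0,1].
\]
Take $p,h,k,\nu$ from Lemma~\ref{var}. Put $n=n(\nu)$, $\delta=\nu/(32n)$ and $\omega=\|k-h\|/\delta$. Then $\omega^2\le\gamma\nu/100$.

\smallskip
1) There is a number $a$ such that the projections $\chi_{(-\infty,a]}(h)$ and $\chi_{[a+\nu/4,\infty)}(h)$ both have trace at least $\nu^2/5$.

Indeed, $\|h\|\le1$ and $\tau(h)=0$. If $\tau(h_+^2)\ge\nu^2/2$, then $\tau(\chi_{[\nu/2,\infty)}(h))\ge\nu^2/4$. The trace $\mu$ of $\chi_{(-\infty,\nu/4]}(h)$ satisfies $0\ge(1-\mu)\nu/4-\mu$, so $\mu\ge\nu/5$. Thus $a=\nu/4$ is suitable. Otherwise $\tau(h_-^2)\ge\nu^2/2$, and by symmetry $a=-\nu/2$ is suitable.

\smallskip
2) Lower the threshold $a+\nu/4$ in $n$ steps of length $2\delta$. By the choice of $n$, at some step the trace of the upper spectral projection of $h$ grows by a factor at most $1+\gamma$. Raise the threshold $a$ in the same way. We obtain numbers $s_+$, $s_-$ with $s_+-s_-\ge\nu/8$ such that the nonzero projections
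\[
\begin{aligned}
e&=\chi_{[s_+-\delta,\infty)}(h),&e'&=\chi_{[s_++\delta,\infty)}(h),\\
f&=\chi_{(-\infty,s_-+\delta]}(h),&\quad f'&=\chi_{(-\infty,s_--\delta]}(h)
\end{aligned}
\]
of $N$ satisfy $\tau(e)\le(1+\gamma)\tau(e')$ and $\tau(f)\le(1+\gamma)\tau(f')$.

\smallskip
3) Put $q=p\,\chi_{[s_+,\infty)}(k)$ and $r=(1-p)\,\chi_{(-\infty,s_-]}(k)$. These are projections, because $k$ commutes with $p$. If two half-lines are at distance $\delta$, the product of the corresponding spectral projections of $h$ and $k$ has norm at most $\|h-k\|/\delta$ \cite{DK}. Hence
\[
\|(1-e)q\|,\quad\|r(1-f)\|,\quad\|\chi_{(-\infty,s_+)}(k)e'\|,\quad\|\chi_{(s_-,\infty)}(k)f'\|\ \le\ \omega .
\]
Since $\tau(h)=0$ and $e'$ is an upper spectral projection of $h$, we have $\tau(e'h)\ge0$. So $\tau(e'p)=\tau(e'(\alpha+h))\ge\alpha\tau(e')$, and
\[
\tau(q)\ge\tau(e'qe')\ge\tau(e'p)-\omega^2\tau(e')\ge\frac{\alpha-\gamma}{1+\gamma}\,\tau(e).
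\]
In the same way,
\[
\tau(r)\ge\frac{1-\alpha-\gamma}{1+\gamma}\,\tau(f)\ge\beta\tau(f).
\]

4) By (\ref{gamma}) and the definition of $\Psi$, Proposition~\ref{count} applies. Take $x\in qMr$ with $\|x\|_2=1$ and $\|eE(x)f\|_2<\sqrt\nu/100$. Since $\|x-exf\|_2\le2\omega\le\sqrt\nu/5$, we obtain
\[
2\|E(x)\|_2^2\le2(0.21)^2\nu<\nu/8 .
\]
But $k\ge s_+$ on $q$ and $k\le s_-$ on $r$. So $\tau(k(xx^*-x^*x))\ge s_+-s_-\ge\nu/8$, which contradicts (\ref{hess}). \qed

\section{Relative dimensions for an arbitrary subfactor}

Put $T_j=\tau(1-y_j)$ and $\Theta(\alpha)=\alpha\,U(1-\alpha)$. On each segment $[T_j,T_{j-1}]$ the function $\Theta$ is a strictly concave quadratic polynomial, and
\[
\Theta(T_j)=\tau(1-y_j)\,\wt(y_j).
\]
Theorem~\ref{exist}, Lemma~\ref{one} and the continuity of $U$ show that
\begin{equation}\label{crit}
\alpha\in\Lambda(M,N)\quad\text{if }\ \Theta(\alpha)>1\ \text{ or }\ 0<\alpha<\tau(z_\infty).
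\end{equation}
The numbers $T_j$ and $\tau(z_\infty)$ also belong to $\Lambda(M,N)$, being traces of projections of $N'\cap M$.

\begin{theorem}\label{main}
Let $N\subset M$ be II$_1$ factors with $4<[M:N]\le\infty$.

1. The following conditions are equivalent:

a) $\Lambda(M,N)$ contains the whole interval $(t,1-t)$;

b) $\tau(1-z)[zMz:Nz]\ge\tau(z)$ for all projections $z\in N'\cap M$, $z\ne0,1$.

2. The following conditions are equivalent:

a) $\Lambda(M,N)$ contains a nondegenerate interval;

b) $\Lambda(M,N)$ meets $(t,1-t)$;

c) the inclusion is not locally trivial.
\end{theorem}

{\bf Proof.} 1. By Proposition~\ref{gap}, a) implies b). Assume b), that is, let the inclusion be balanced. Then $\Theta(T_j)\ge1$ whenever $j\ge1$ and $y_j\ne1$.

By strict concavity, $\Theta>1$ on $(T_j,T_{j-1})$ whenever $j\ge2$ and $y_j\ne1$. If $0<T_1<1/2$, then on $(T_1,1/2]$ we have $\Theta(\alpha)=\kappa_1\alpha(1-\alpha)>\Theta(T_1)\ge1$. So (\ref{crit}) gives
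\begin{equation}\label{upper}
\alpha\in\Lambda(M,N)\quad\text{if }\ T_j\le\alpha\le1/2\ \text{ for some }j\ge1\text{ with }y_j\ne1 .
\end{equation}

Let the index be infinite. Then no $y_j$ equals $1$, and $\inf_{j\ge0}T_j=\tau(z_\infty)$. By (\ref{crit}) and (\ref{upper}), $(0,1/2]\subset\Lambda(M,N)$. The symmetry $\alpha\mapsto1-\alpha$ gives a).

Let the index be finite. If $m=1$, then $\Theta(\alpha)=\alpha(1-\alpha)/\lambda>1$ on $(t,1-t)$. Let $m\ge2$. On the last segment $[0,T_{m-1}]=[0,t_m]$ we have $\Theta(\alpha)=\alpha(1/\lambda-\kappa_m\alpha)$. Condition b) for $y_{m-1}$ gives
\[
\frac1\lambda=\wt(y_{m-1})+\kappa_mt_m\ge\frac1{t_m}+\kappa_mt_m\ge2\sqrt{\kappa_m}.
\]
If $2\lambda<t_m$, it follows that $\Theta(2\lambda)=2-4\lambda^2\kappa_m\ge1$, and so $\Theta>1$ on $(2\lambda,t_m)$. Together with (\ref{upper}) this gives $(2\lambda,1/2]\subset\Lambda(M,N)$ in every case.

We have proved this for all balanced inclusions. In particular, if $\mathfrak t$ is our type, the segment $[\sqrt\lambda,1/2]$ lies in both $\Lambda_\cap(\mathfrak t)$ and $\Lambda_\cap(\mathfrak t^*)$. The map $\alpha\mapsto\lambda/\alpha$ takes it onto $[2\lambda,\sqrt\lambda]$. By Proposition~\ref{cox}, $\Lambda_\cap(\mathfrak t)$ contains the fundamental domain $[2\lambda,1/2]$, and hence all of $(t,1-t)$.

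\smallskip
2. Outside $(t,1-t)$ the set $\Lambda(M,N)$ is countable, by the theorem of Popa quoted in the Preface. So a) implies b).

Let the inclusion be locally trivial, with $\tau(z)\ge1/2$. Then equality holds in (\ref{range}), so $\tau(z)=1-t$. The interval of Proposition~\ref{gap} is then all of $(t,1-t)$. So b) implies c).

Assume c), and first let the index be finite. If $m=1$, apply item~1. If $m\ge2$, then $\sum_{i\ge2}d_1d_i>1$: otherwise $m=2$ and $d_1=d_2=1$, and the inclusion is locally trivial. By Lemma~\ref{tree} and Theorem~\ref{exist}, $\Lambda(M,N)$ contains the interval
\begin{equation}\label{interval}
\Bigl(\frac{TB}{B+C},\ T-\frac{t_1}A\Bigr),
\end{equation}
which is nonempty for small $\eta$.

Now let the index be infinite. If $z_\infty\ne0$, use (\ref{crit}). Otherwise the list of ratios is infinite. The corner $Ny_3\subset y_3My_3$ has finite index and three distinct ratios. We apply the preceding case to it and use (\ref{corner}). \qed

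\medskip
The same method computes $\Lambda(M,N)$ for some inclusions that are not balanced.

\begin{theorem}\label{gapped}
Let $z\in N'\cap M$ be a projection with $zMz=Nz$. Suppose that the corner $N(1-z)\subset(1-z)M(1-z)$ is extremal, of index $d^2\ge4$, and that
\[
\frac{\sqrt3}d\le\frac{\tau(1-z)}{\tau(z)}<1 .
\]
Then $\Lambda(M,N)\cap(t,1-t)$ is the $W$-orbit of the segment $[2\lambda,\tau(1-z)]$. It is a union of infinitely many disjoint nondegenerate segments.
\end{theorem}

{\bf Proof.} Here $m=2$, $z_1=z$, $\kappa_1=t_1^{-2}$ and $\kappa_2=d^2/T^2$. So $\vartheta=T/t_1$, $\theta_2=d^2/\vartheta$ and $1/\lambda=(\vartheta+d^2)/T$. By hypothesis $\vartheta^2d^2\ge3$. Write $\alpha=T\xi$. For $0\le\xi\le1$ we have
\[
\Theta(T\xi)=\xi\bigl(\vartheta+d^2(1-\xi)\bigr).
\]
The point $\alpha=2\lambda$ corresponds to $\xi=2/(\vartheta+d^2)<1/2$. There $\Theta=2-4d^2/(\vartheta+d^2)^2>1$. At $\xi=1-\vartheta/2>1/2$ we have
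\[
\Theta\ge\frac12\Bigl(\vartheta+\frac3{2\vartheta}\Bigr)>1 .
\]
By concavity and (\ref{crit}), all the points between these two belong to $\Lambda(M,N)$.

Let $\mathcal T$ consist of the words of length at most $n$. Then $A\ge d^{2n}/\vartheta^n$, $B=\vartheta+\dots+\vartheta^n$ and $C=\vartheta^{n+1}$. Put $a_n=\vartheta^n/(n+1)$. In the coordinate $\xi$, the left end of the interval (\ref{interval}) is
\[
1-\frac{\vartheta^n}{1+\vartheta+\dots+\vartheta^n}<1-a_n .
\]
Its right end is
\[
1-\frac1{\vartheta A}\ge1-\frac{\vartheta^{n-1}}{d^{2n}}\ge1-a_{n+1},
\]
because $\vartheta^2d^{2n}\ge3\cdot4^{n-1}\ge n+2$. These intervals lie in $\Lambda(M,N)$ by Lemma~\ref{tree} and Theorem~\ref{exist}. For $n=1,2,\dots$ they cover $1-\vartheta/2\le\xi<1$.

Thus $[2\lambda,T]\subset\Lambda(M,N)$, while $(T,1/2]$ does not meet $\Lambda(M,N)$ by Proposition~\ref{gap}. The hypotheses depend only on the type $\mathfrak t$. So both $\Lambda_\cap(\mathfrak t)$ and $\Lambda_\cup(\mathfrak t)$ meet the fundamental domain in $[2\lambda,T]$. It remains to apply Proposition~\ref{cox}. \qed

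\begin{remark}
For extremal inclusions and for inclusions with $z_\infty=1$, Theorem~\ref{main} adds nothing to \cite{C} and \cite{BC}. The balanced inclusions of Example~3, however, are not extremal, and Theorem~\ref{main} computes $\Lambda(M,N)$ for all of them.
\end{remark}

\begin{remark}
The construction of Example~3, with traces $s$, $(1-s)/2$, $(1-s)/2$ and $1/2<s\le2/(2+\sqrt3)$, satisfies the hypotheses of Theorem~\ref{gapped} with $d=2$. Here $1/2\notin\Lambda(M,N)$, whereas $1/2\in\Lambda(M_1,M)$ by Proposition~\ref{cox}. So the relative dimensions change under the basic construction, even among inclusions that are not locally trivial.
\end{remark}

\begin{remark}
For a general unbalanced inclusion of finite index we have two bounds. The set $\Lambda(M,N)$ contains the $W$-orbits of the intervals of Theorem~\ref{exist} obtained from Lemmas~\ref{one} and~\ref{tree}. It misses the $W$-orbits of the intervals of Proposition~\ref{gap}. We do not know whether it is always closed, or whether its gaps always form finitely many $W$-orbits.
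\end{remark}

\end{document}
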